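\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exam}[Thm]{Example}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Z}{\mathbf{Z}}

\title{Bar operators for quasiparabolic sets of odd triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rains and Vazirani conjectured that the Hecke algebra modules of every bounded below quasiparabolic set have bar operators, and hence Kazhdan--Lusztig bases. We prove this for all Coxeter groups of rank three whose labels $m(s,t)$ are odd. More generally, we show that an even counterexample in rank three must contain a dihedral orbit with exactly four elements. For groups of arbitrary rank with odd labels, we classify the finite even quasiparabolic sets and prove the conjecture for all finite quasiparabolic sets.
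\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Kazhdan--Lusztig theory starts from the bar involution of the Hecke algebra $\HH$ of a Coxeter system $(W,S)$; see \cite{K-L}. Deodhar extended the theory to the coset spaces $W/W_J$, $J \subseteq S$. Each of them is the basis of two $\HH$-modules, which deform the representations induced from the trivial and sign characters of $W_J$. A \emph{bar operator} on such a module is an additive map which fixes the trivial coset and satisfies $\overline{hm}=\overline{h}\,\overline{m}$ for all $h \in \HH$ and all $m$ in the module.

\begin{Thm}[Deodhar \cite{Deodhar}] \label{deodhar}
For every Coxeter system $(W,S)$ and every $J \subseteq S$, both modules of $W/W_J$ have bar operators.
\end{Thm}

Rains and Vazirani~\cite{R-V} found that Deodhar's two modules can be defined for a much larger class of $W$-sets, which they called \emph{quasiparabolic}; see Section~\ref{notation}. Their motivating example was the set of fixed-point-free involutions in a symmetric group. They predicted that Theorem~\ref{deodhar} extends to this class \cite[Conjecture~8.4]{R-V}. We use Marberg's formulation \cite{Marberg}.

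\begin{Conj}[Rains--Vazirani] \label{conj}
Every quasiparabolic set which is bounded below admits bar operators.
\end{Conj}

There is only one candidate for the operator, and it is computed from reduced expressions. In $W/W_J$, two reduced expressions for an element represent the same element of $W$. In general they do not, and the problem is to show that they nevertheless give the same result.

Marberg~\cite{Marberg} proved the conjecture for quasiparabolic twisted conjugacy classes of twisted involutions. He also showed that it implies the existence of canonical bases and $W$-graphs. Lu~\cite{Lu} proved it for the finite classical groups, whose quasiparabolic subgroups he classified; see Zhang~\cite{Zhang} for a recent account.

A related question is whether different special matchings of a poset compute the same $R$-polynomials. It was studied by Brenti, Caselli, and Marietti~\cite{B-C-M} and, in greater generality, by Marietti~\cite{Marietti} and Caselli and Marietti~\cite{C-M}. Their basic criterion compares two matchings of a lower interval $[e,y]$ through the orbits of the dihedral group they generate. The matchings give the same result if the size of every orbit divides the size of the orbit of $y$. For quasiparabolic sets this divisibility can fail, already in a hyperbolic triangle group (Example~\ref{exam}).

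Call $(W,S)$ \emph{odd} if $m(s,t)$ is finite and odd for all distinct $s,t \in S$. In rank three, these are the affine system $\tilde{A}_2$ and infinitely many hyperbolic triangle groups. Our main result settles Conjecture~\ref{conj} for all of them.

\begin{Thm} \label{MT}
Let $X$ be a quasiparabolic $W$-set which is bounded below. Then $X$ admits bar operators in each of the following cases:
\begin{enumerate}
  \item $|S|=3$ and $(W,S)$ is odd;
  \item $|S|=3$, $X$ is even, and no subgroup $\langle s,t \rangle$, $s,t \in S$, has an orbit with exactly four elements;
  \item $(W,S)$ is odd, of any rank, and $X$ is finite.
\end{enumerate}
\end{Thm}

\begin{Remarks}
Nothing is assumed about the stabilisers of $X$. In (2), the labels are arbitrary and may be infinite.

We do not prove Conjecture~\ref{conj} in full. The theorem does not cover even sets with four-element orbits, nor infinite sets in rank at least four.
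\end{Remarks}

The paper is organised as follows. Section~\ref{notation} contains definitions, known results, and a reduction to even sets. Theorem~\ref{MT} is proved in Section~\ref{proof}. In Section~\ref{finite}, we classify the finite even quasiparabolic sets of odd systems and give examples. Some consequences are collected in Section~\ref{applications}.

\section{Notation and preliminaries} \label{notation}

For Coxeter groups and Hecke algebras, we refer to \cite{B-B}. Throughout, $S$ is finite and $T$ is the set of reflections of $W$.

\begin{Defn}[\cite{R-V}]
A $W$-set $X$ with a function $\hgt \colon X \to \Z$ is \emph{quasiparabolic} if the following hold for all $x \in X$, $s \in S$, and $\tau \in T$:
\begin{itemize}
  \item $|\hgt(sx)-\hgt(x)| \leq 1$;
  \item if $\hgt(\tau x)=\hgt(x)$, then $\tau x=x$;
  \item if $\hgt(\tau x)>\hgt(x)$ and $\hgt(s\tau x)<\hgt(sx)$, then $\tau x=sx$.
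\end{itemize}
It is \emph{even} if $sx \neq x$ for all $s$ and $x$, and \emph{bounded below} if $\hgt$ is bounded below on each orbit.
\end{Defn}

We call $s$ a \emph{descent} of $x$ if $\hgt(sx)<\hgt(x)$, and an \emph{ascent} if $\hgt(sx)>\hgt(x)$. An element without descents is \emph{minimal}. If $e$ is minimal and $y=s_n \cdots s_1e$ with $n=\hgt(y)-\hgt(e)$, this is a \emph{reduced expression} for $y$.

The \emph{Bruhat graph} has an edge $x \to y$ whenever $y \in Tx$ and $\hgt(x)<\hgt(y)$. In this case, $x$ and $y$ are \emph{adjacent}. The \emph{Bruhat order} $\leq$ is the partial order generated by these edges.

\begin{Lemma}[{\cite[Sections~2 and 5]{R-V}}] \label{RV}
Let $X$ be quasiparabolic and bounded below.
\begin{enumerate}
  \item[(a)] The restriction of $X$ to a standard parabolic subgroup is quasiparabolic.
  \item[(b)] Each orbit contains exactly one minimal element, and every element has a reduced expression.
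  \item[(c)] The Bruhat order is graded by height.
  \item[(d)] If $x \leq y$ and $s$ is a descent of $y$, then $sx \leq y$.
\end{enumerate}
\end{Lemma}

We write $x \lessdot y$ if $y$ covers $x$. By (c), this means that $x \to y$ and $\hgt(y)=\hgt(x)+1$. By (d), if $x \leq y$ and $s$ is an ascent of $y$, then $sx \leq sy$.

Let $\HH$ be the Hecke algebra over $\Z[v,v^{-1}]$, with generators $H_s$. Its bar involution is given by $\overline{v}=v^{-1}$ and $\overline{H_s}=H_s^{-1}=H_s+\zeta$, where $\zeta=v^{-1}-v$. By \cite[Theorem~7.1]{R-V}, the free module $\MM=\MM(X)$ with basis $\{M_x\}_{x \in X}$ is an $\HH$-module under
\[
H_sM_x=\begin{cases} M_{sx} & \text{if $\hgt(sx)>\hgt(x)$,} \\ M_{sx}-\zeta M_x & \text{if $\hgt(sx)<\hgt(x)$,} \\ vM_x & \text{if $sx=x$.} \end{cases}
\]
The module $\NN$, with basis $\{N_x\}$, is defined in the same way with $-v^{-1}$ in place of $v$ in the last line. A \emph{bar operator} on $\MM$ or $\NN$ is an additive map which satisfies $\overline{hm}=\overline{h}\,\overline{m}$ and fixes the basis vectors of the minimal elements. We say that $X$ \emph{admits bar operators} if both modules have one.

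\begin{Lemma}[{\cite[Section~3.1]{Marberg}}] \label{criterion}
Let $X$ be bounded below. Suppose that, for every $y \in X$, the vectors $\overline{H_{s_n}} \cdots \overline{H_{s_1}}M_e$ and $\overline{H_{s_n}} \cdots \overline{H_{s_1}}N_e$ do not depend on the reduced expression $y=s_n \cdots s_1e$. Then $X$ admits bar operators.
\end{Lemma}

It is enough to check this condition for even sets. Indeed, Rains and Vazirani \cite[Theorem~3.5 and Proposition~7.7]{R-V} attach to $X$ an even quasiparabolic $(W \times \langle s_0 \rangle)$-set $\tilde{X}=X \times \Z/2\Z$. There is a height-preserving map $x \mapsto \tilde{x}$ which takes reduced expressions to reduced expressions, and the assignments
\[
M_x \mapsto (H_{s_0}+v^{-1})M_{\tilde{x}}, \qquad N_x \mapsto (H_{s_0}-v)M_{\tilde{x}}
\]
define injective $\HH$-homomorphisms into $\MM(\tilde{X})$. Since $H_{s_0}$ commutes with $\HH$, the condition for $X$ follows from the condition for $\tilde{X}$, regarded as a $W$-set.

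For the rest of this section and in Section~\ref{proof}, $X$ is even and transitive, with minimal element $e$ of height $0$. \emph{Level $j$} is the set of elements of height $j$, and the \emph{parity} of an element is the parity of its height. Adjacent elements have opposite parity. Let $\In(y)=\{x \mid x \to y\}$.

\begin{Lemma} \label{basic}
Let $s \in S$.
\begin{enumerate}
  \item[(a)] The action of $W$ preserves adjacency. If $x \to y$ and $y \neq sx$, then $sx \to sy$.
  \item[(b)] We have $|\In(y)|=\hgt(y)$.
  \item[(c)] If $s$ is a descent of $y$, $x \lessdot y$, and $x \neq sy$, then $s$ is a descent of $x$ and $sx \lessdot sy$.
  \item[(d)] If $\hgt(y)=\hgt(x)+2$, then at most two elements lie strictly between $x$ and $y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) restates the definition. It implies (c). It also shows that $\In(sy)$ is the disjoint union of $\{y\}$ and $s\In(y)$ when $s$ is an ascent of $y$, which gives (b).

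For (d), use induction on $\hgt(y)$. Let $s$ be a descent of $y$, and suppose $x \lessdot a \lessdot y$ with $a \neq sy$. By (c), $s$ is a descent of $a$ and $sa \lessdot sy$. If $s$ is an ascent of $x$, then (c) forces $a=sx$, and we are done. Otherwise, $a \mapsto sa$ injects these elements $a$ into the open interval $(sx,sy)$, and its image avoids $x$. If $sy$ lies between $x$ and $y$, then $x \in (sx,sy)$. Hence $(x,y)$ has no more elements than $(sx,sy)$.
\end{proof}

For distinct $s,t \in S$, an orbit of $\langle s,t \rangle$ is called an \emph{$\{s,t\}$-face}. The edges $\{x,sx\}$ and $\{x,tx\}$ turn it into a cycle or a two-way infinite path. By Lemma~\ref{RV}, it has a unique lowest element, its \emph{bottom}, and the height increases along both sides. A finite face has $2n$ elements, and its two sides meet in its \emph{top}, $n$ levels above the bottom. If $m(s,t)$ is finite, then $n$ divides $m(s,t)$.

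At each height strictly between the bottom and the top (if there is one), a face has two elements. One of them has $s$ as its only descent in $\{s,t\}$, and the other has $t$. Two elements of opposite parity in a face are adjacent, because the elements of odd length in $\langle s,t \rangle$ are reflections.

\begin{Lemma} \label{convex}
Let $O \neq O'$ be $\{s,t\}$-faces, and suppose $x \to x'$ with $x \in O$ and $x' \in O'$. Then $wx \to wx'$ for all $w \in \langle s,t \rangle$. Moreover, a directed path which leaves a face never returns to it.
\end{Lemma}

\begin{proof}
The first claim follows from Lemma~\ref{basic}(a). Taking $wx'$ to be the bottom of $O'$, we see that the bottom of $O$ is lower than that of $O'$. This gives the second claim.
\end{proof}

\section{Independence of the reduced expression} \label{proof}

Throughout this section, we assume:
\begin{equation} \label{hyp}
\text{no face of $X$ has exactly four elements.}
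\end{equation}
This is automatic if $(W,S)$ is odd. We write $x$ for $M_x$ and $B_s$ for the action of $\overline{H_s}$. Thus $B_sx=sx+\zeta x$ if $s$ is an ascent of $x$, and $B_sx=sx$ otherwise.

\subsection{Lemmas} \label{lemmas}

The first three lemmas hold in any rank. We begin by evaluating some coefficients of the prospective bar operator. Let $f_0=0$, $f_1=\zeta$, and $f_d=\zeta f_{d-1}+f_{d-2}$. Explicitly,
\begin{equation} \label{fd}
f_d=\zeta\,\frac{v^{-d}-(-v)^d}{v^{-1}+v}.
\end{equation}
For $d \geq 1$, these are the $R$-polynomials of dihedral groups, up to normalisation.

\begin{Lemma} \label{universal}
Let $u=s_n \cdots s_1e$ be reduced, and put $R=B_{s_n} \cdots B_{s_1}e$. Then $R-u$ is a linear combination of elements less than $u$. Suppose that $x \neq u$, that $d=n-\hgt(x) \geq 0$, and that $x$ is adjacent to every $z \leq u$ of opposite parity. Then the coefficient of $x$ in $R$ is $f_d$.
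\end{Lemma}

\begin{proof}
The first claim follows from Lemma~\ref{RV}(d). We prove the second by induction on $n$; it is vacuous for $n=0$. Put $s=s_n$ and $R'=B_{s_{n-1}} \cdots B_{s_1}e$. The interval $[e,u]$ is $s$-stable, so each of $x$ and $sx$ is adjacent to all $z \leq su$ of the opposite parity. Also, $sx \neq su$.

If $s$ is a descent of $x$, the coefficient of $x$ in $R$ is that of $sx$ in $R'$, which is $f_d$. Otherwise, it is the coefficient of $sx$ in $R'$ plus $\zeta$ times that of $x$. For $d=0$, both terms vanish. For $d=1$, we have $x \lessdot u$, so $x=su$ by Lemma~\ref{basic}(c), and the sum is $\zeta$. For $d \geq 2$, the sum is $f_{d-2}+\zeta f_{d-1}=f_d$.
\end{proof}

The next lemma contains the main use of \eqref{hyp}.

\begin{Lemma} \label{zigzag}
Let $r,s,t \in S$ be distinct. Suppose that $s$ and $t$ are descents of $y$, that $sy \neq ty$, and that $r$ is a descent of $sy$. Then $rsy \lessdot ty$.
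\end{Lemma}

\begin{proof}
We use induction on $\hgt(y)$. Put $x=sy$. The $\{s,t\}$-face with top $y$ has at least six elements. Hence $tx$ and $sty$ are distinct and covered by both $x$ and $ty$. Furthermore, $s$ is a descent of $tx$, and $stx \lessdot sty$.

If $rx \in \{tx,sty\}$, we are done. If not, then $t$ and $r$ are descents of $x$ with $tx \neq rx$, and $s$ is a descent of $tx$. The induction hypothesis gives $stx \lessdot rx$. Now $tx$, $sty$, and $rx$ are three distinct elements between $stx$ and $x$, contrary to Lemma~\ref{basic}(d).
\end{proof}

\begin{Defn}
A set $P$ of one or two elements of the same positive height is \emph{closed} if, for every $s \in S$, there is $p_s \in P$ such that $sp_s$ is covered by every element of $P$.
\end{Defn}

If $S=\{r,s,t\}$, then Lemma~\ref{zigzag} says that $\{sy,ty\}$ is closed.

\begin{Lemma} \label{closed}
If $P$ is a closed set of height $j$, then $P$ is the whole of level $j$, and each of the levels $1,\ldots,j$ has at most two elements.
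\end{Lemma}

\begin{proof}
Put $q_s=sp_s$ and $Q=\{q_s \mid s \in S\}$. By Lemma~\ref{basic}(c),
\begin{equation} \label{down}
\text{if $q \in Q$ and $q \neq q_s$, then $s$ is a descent of $q$ and $sq \lessdot q_s$.}
\end{equation}
Suppose that $q_r$, $q_s$, and $q_t$ are distinct. Two of $p_r$, $p_s$, and $p_t$ coincide, say $p_s=p_t=p$. Then $rq_s \lessdot q_r$ by \eqref{down}, and $rq_s \lessdot q_t$ by Lemma~\ref{zigzag}. This puts three elements between $rq_s$ and $p$, which is impossible. Hence $|Q| \leq 2$.

If $|Q|=2$, then $Q$ is closed by \eqref{down}. If $|Q|=1$, its element has no descents, so $Q=\{e\}$. By induction on $j$, the set $Q$ is the whole of level $j-1$, and all lower levels have at most two elements. Every element of height $j$ is therefore $sq$ for some $q \in Q$ and some ascent $s$ of $q$. By \eqref{down}, $q=q_s$, so $sq=p_s \in P$.
\end{proof}

Let $k \leq \infty$ be maximal such that no level $j \leq k$ has more than two elements. The \emph{stem} of $X$ is
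\[
\Sigma=\{x \in X \mid \hgt(x) \leq k\}.
\]

\begin{Lemma} \label{stem}
Any two elements of opposite parity and height at most $k+1$ are adjacent. If $|S|=3$ and $k<\infty$, then the following also hold.
\begin{enumerate}
  \item[(a)] Level $k+1$ consists of three elements $g_s$, $s \in S$, and $s$ is the only descent of $g_s$.
  \item[(b)] For $s \neq t$, the elements $g_s$ and $g_t$ lie in the same $\{s,t\}$-face.
  \item[(c)] Level $k+2$ consists of the elements $sg_t$, $s \neq t$. Such an element covers $g_s$ and $g_t$, but not the third element of level $k+1$. It is adjacent to every element of $\Sigma$ of opposite parity.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\hgt(y)=j \leq k+1$, there are at most $j$ lower elements of opposite parity. By Lemma~\ref{basic}(b), they all belong to $\In(y)$.

Suppose that two distinct elements $y,y'$ of height $k+1$ have the descent $s$. Then $sy' \lessdot y$, so $s$ is a descent of $sy'$ by Lemma~\ref{basic}(c), which is absurd. Level $k+1$ has at least three elements, so (a) follows. Since $sg_s \to g_t$ and $tg_t \to g_s$, Lemma~\ref{convex} gives (b).

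By (b), $sg_t$ covers $g_s$ and $g_t$. By Lemma~\ref{basic}(c), it does not cover the third element, which has $s$ as an ascent. The remaining $k$ elements of $\In(sg_t)$ lie in $\Sigma$, and $\Sigma$ has at most $k$ elements of their parity. This proves (c).
\end{proof}

In the remaining lemmas, $S=\{r,s,t\}$. Fix an integer $m \geq 1$ and put $\rho=(st)^m$. Call $x$ \emph{fixed} if $\rho x=x$, and \emph{moved} otherwise. On an $\{s,t\}$-face with $2n$ elements, $\rho$ rotates each parity class along the cycle, and it is the identity exactly when $n$ divides $m$. On an infinite face, all orbits of $\rho$ are infinite. Thus being fixed depends only on the $\{s,t\}$-face, and the notion is symmetric in $s$ and $t$.

\begin{Lemma} \label{high}
Suppose that $a \lessdot b$, with $a$ moved and $b$ fixed, and let $O$ be the $\{s,t\}$-face of $a$. Then $O$ is finite, $\In(b) \cap O$ is $\rho$-stable, and $a$ lies at least two levels above the bottom of $O$.
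\end{Lemma}

\begin{proof}
Since $b \notin O$, stability follows from Lemma~\ref{convex}. As $\In(b)$ is finite, so is $O$. Write $|O|=2n$. Here $n$ does not divide $m$, so $n \geq 3$ by \eqref{hyp}, and $g=\gcd(m,n) \leq n/2$.

The elements of the $\rho$-orbit of $a$ are spaced $2g$ steps apart along the cycle $O$. One of them is therefore at most $g$ levels below the top. They all belong to $\In(b)$, so none of them is higher than $a$. Hence $a$ is at least $n-g \geq n/2>1$ levels above the bottom.
\end{proof}

We can now locate the places where the divisibility of face sizes fails.

\begin{Lemma} \label{ML}
If a moved element $a$ is covered by a fixed element $b$, then $a \in \Sigma$.
\end{Lemma}

\begin{proof}
Choose a counterexample with $\hgt(a)$ minimal; in particular, $k<\infty$. Let $O$ be the $\{s,t\}$-face of $a$.

First, assume $\hgt(a)=k+1$. By Lemma~\ref{high}, $a$ has a descent in $\{s,t\}$, say $a=g_s$. Then $g_t \in O$. If $b$ covered $g_t$, Lemma~\ref{stem}(c) would give $b \in \{sg_t,tg_s\} \subseteq O$, but $b$ is fixed. Hence $\In(b) \cap O$ consists of the elements of $O$ of height $k+1,k-1,\ldots$, with $g_t$ omitted. This is a non-empty proper arc of a parity class in the cycle $O$. No such arc is stable under a non-trivial rotation, so Lemma~\ref{high} is contradicted.

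Thus $\hgt(a) \geq k+2$. By minimality and by Lemma~\ref{closed}, respectively,
\begin{enumerate}
  \item[(i)] a fixed element of height $\hgt(a)$ covers no moved element;
  \item[(ii)] there is no closed set of height $\hgt(a)-1$.
\end{enumerate}
If $s$ were a descent of $b$, then $sa \lessdot sb$ by Lemma~\ref{basic}(c), against (i). The same holds for $t$. So $r$ is the only descent of $b$. Put $c=rb$.

Suppose that $c$ is fixed. Then $a \neq c$, so $ra \lessdot a$ and $ra \lessdot c$. By (i), $ra$ is fixed. Lemma~\ref{convex} now gives $ra \to \rho a \to b$. Hence $c$, $a$, and $\rho a$ are three distinct elements between $ra$ and $b$, which is impossible.

Therefore $c$ is moved. By Lemma~\ref{high}, we may assume that $s$ is a descent of $c$ and that $t$ is a descent of $sc$. The $\{r,s\}$-face $E$ of $b$ contains the chain $sc \lessdot c \lessdot b$. It thus has a second element $c'$ of the same height as $c$. This element satisfies $sc \lessdot c' \lessdot b$, and it has $r$ as a descent and $s$ as an ascent.

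Since $sc$ is moved, so is $c'$, by (i). Lemma~\ref{high} applied to $c' \lessdot b$ shows that $t$ is a descent of $c'$ and that $s$ is a descent of $tc'$. If $rc' \neq tc'$, then $\{rc',tc'\}$ is closed by Lemma~\ref{zigzag}, against (ii).

Finally, suppose $rc'=tc'=d$. Then $d$ and $sc$ are elements of $E$ of the same height. They are distinct, because $s$ is a descent of $d$ and an ascent of $sc$. Consequently, $r$ is a descent of $sc$, and both $rsc$ and $sd$ are covered by $sc$ and by $d$. Moreover, applying $t$ to $sc \lessdot c'$ gives $tsc \lessdot d$. Hence $\{sc,d\}$ is closed, again contradicting (ii).
\end{proof}

Elements above the stem need not be adjacent to all stem elements of opposite parity. The last lemma shows that no edge is missing where it matters.

\begin{Lemma} \label{holes}
Let $y$ be a fixed element with descents $s$ and $t$. Then every moved $x \leq y$ is adjacent to every $a \leq y$ of opposite parity.
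\end{Lemma}

\begin{proof}
A maximal moved element of $[e,y]$ is covered by a fixed element. By Lemma~\ref{ML}, all moved elements of $[e,y]$ therefore belong to $\Sigma$. If $k=\infty$, Lemma~\ref{stem} completes the proof, so assume $k<\infty$.

Suppose that the claim fails, and choose a non-adjacent pair $(x,a)$ with $n=\hgt(a)$ minimal. By Lemma~\ref{stem}, $n \geq k+3$. Hence $a$ is fixed, and $\rho x$ is another moved element of $[e,y]$ which is not adjacent to $a$.

Let $a=s_n \cdots s_1e$ be reduced, and put $a_i=s_i \cdots s_1e$. For $z \in \{x,\rho x\}$, put $z_i=s_{i+1} \cdots s_nz$. Then $z_i$ and $a_i$ have opposite parity and are not adjacent. So $z_i \in \Sigma$ implies $i \geq k+3$. Since $z_n \in \Sigma$ and $z_0 \notin \Sigma$, there is a largest index $i=i(z)$ with $z_{i-1} \notin \Sigma$. It satisfies
\[
i \geq k+3 \qquad \text{and} \qquad z_{i-1}=g_{s_i}.
\]
In particular, $i(z)$ determines $z$. Rename $x$ and $\rho x$ as $x$ and $x'$, in such a way that $i=i(x)$ is greater than $i'=i(x')$.

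Put $p=s_{k+1}$ and $q=s_{k+2}$, so that $a_{k+1}=g_p$ and $a_{k+2}=qg_p$. If all of $s_{k+1},\ldots,s_{i'}$ belonged to $\{p,q\}$, then $a_{i'-1}$ and $x'_{i'-1}=g_{s_{i'}}$ would lie in the same $\{p,q\}$-face, by Lemma~\ref{stem}(b). They would then be adjacent. Hence the third generator $o$ equals $s_j$ for some $j$ with $k+3 \leq j \leq i'$.

Since $g_p,g_q \leq a_{k+2} \leq a_{j-1}$, the elements $qg_p$, $og_p$, and $og_q$ all lie below $a_j$, and hence strictly below $a_{i-1}$. By Lemma~\ref{stem}(c), one of them, say $a'$, is not adjacent to $x_{i-1}=g_{s_i}$. Now $s_n \cdots s_ia'$ is strictly less than $a$, has parity opposite to that of $x$, and is not adjacent to $x$. This contradicts the minimality of $n$.
\end{proof}

\subsection{Proof of the main result} \label{mainproof}

As in the usual proof of the word property for Coxeter groups, we compare two reduced expressions by passing to the bottom of a dihedral orbit. Their difference is then computed one face at a time. On faces of fixed elements it vanishes because a braid relation holds there; this is the divisibility argument of \cite{B-C-M,Marietti}. On the other faces no such relation is available, but Lemmas~\ref{universal} and \ref{holes} determine the relevant vector explicitly.

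\begin{proof}[Proof of Theorem~\ref{MT}]
By Lemma~\ref{criterion} and the discussion following it, we may assume that $X$ is even and transitive and satisfies \eqref{hyp}. In case (3), it is still finite. We must show that $R_y=B_{s_n} \cdots B_{s_1}e$ does not depend on the reduced expression $y=s_n \cdots s_1e$.

In case (3), we may assume $X \neq \{e\}$. An element of maximal height has every generator as a descent, so it forms a closed set. By Lemma~\ref{closed}, $k=\infty$. Lemmas~\ref{stem} and \ref{universal} then show that every reduced expression yields
\begin{equation} \label{explicit}
R_y=y+\sum_{\hgt(x)<\hgt(y)} f_{\hgt(y)-\hgt(x)}\,x.
\end{equation}

Now let $|S|=3$, and use induction on $\hgt(y)$. It suffices to prove that $B_sR_{sy}=B_tR_{ty}$ whenever $s$ and $t$ are distinct descents of $y$. Let $F$ be the $\{s,t\}$-face with top $y$, let $u$ be its bottom, and write $|F|=2m$. By the induction hypothesis,
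\[
B_sR_{sy}-B_tR_{ty}=\beta R_u, \quad \text{where} \quad
\beta=\underbrace{B_sB_tB_s \cdots}_{m}-\underbrace{B_tB_sB_t \cdots}_{m}.
\]
The vector $R_u$ is supported on $[e,y]$. This interval is a finite union of $\{s,t\}$-faces, and $\beta$ preserves the span of each of them. We show that $\beta$ annihilates the component of $R_u$ in each such face $O$. Put $\rho=(st)^m$, so that $y$ is fixed.

Suppose that the elements of $O$ are fixed. Then $|O|=2n$ with $n$ dividing $m$. The span of $O$ is the regular module of the Hecke algebra of type $I_2(n)$; for $n=1$, this just means that $B_s=B_t$ on it. So $B_s$ and $B_t$ satisfy the braid relation of length $n$ there, and hence also that of length $m$. Thus $\beta$ vanishes on the span of $O$.

Suppose instead that the elements of $O$ are moved, and let $x \in O$. By Lemma~\ref{holes}, $x$ is adjacent to $u$ or to $su$. Since $x<y$, Lemma~\ref{convex} shows that this edge is directed away from $x$. Therefore $\hgt(x) \leq \hgt(u)$. By Lemmas~\ref{holes} and \ref{universal}, the coefficient of $x$ in $R_u$ is $f_{\hgt(u)-\hgt(x)}$. According to \eqref{fd}, the component of $R_u$ in $O$ is thus a $\mathbf{Q}(v)$-linear combination of the two vectors
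\[
\sum_{x \in O} \lambda^{-\hgt(x)}x, \qquad \lambda \in \{v^{-1},-v\}.
\]
Both values of $\lambda$ satisfy $\lambda=\zeta+\lambda^{-1}$. It follows that $B_s$ and $B_t$ both multiply the corresponding vector by $\lambda$. Hence $\beta$ annihilates both vectors, and $\beta R_u=0$.
\end{proof}

\section{Finite quasiparabolic sets of odd systems} \label{finite}

The proof of Theorem~\ref{MT}(3) shows that a finite even set is equal to its stem. We now describe all such sets.

For $N \geq 1$, let $X_N$ consist of an element $0$ of height $0$, an element $N$ of height $N$, and two elements $j^+$ and $j^-$ of height $j$ for each $0<j<N$. Given $\epsilon \in \{+,-\}^{N-1}$, let $\sigma_\epsilon$ be the involution of $X_N$ which interchanges $(j-1)^{-\epsilon_{j-1}}$ and $j^{\epsilon_j}$ for $1 \leq j \leq N$. Signs on $0$ and $N$ are ignored.

For two sign vectors $\epsilon$ and $\delta$, list in increasing order $0$, $N$, and the indices $j$ with $\epsilon_j=\delta_j$. The differences between consecutive entries of this list are the \emph{gaps} of $(\epsilon,\delta)$.

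\begin{Thm} \label{classification}
Let $(W,S)$ be odd, with $S \neq \emptyset$. Choose $N \geq 1$ and sign vectors $\epsilon(s) \in \{+,-\}^{N-1}$, $s \in S$, such that
\begin{itemize}
  \item for all $s \neq t$, every gap of $(\epsilon(s),\epsilon(t))$ divides $m(s,t)$;
  \item for every $0<j<N$, the signs $\epsilon(s)_j$, $s \in S$, are not all equal.
\end{itemize}
Then $s \mapsto \sigma_{\epsilon(s)}$ makes $X_N$ an even, transitive quasiparabolic $W$-set. Up to isomorphism and a shift of heights, every finite, even, transitive quasiparabolic $W$-set arises in this way.
\end{Thm}

\begin{proof}
If $\epsilon_j=\delta_j$, then $j^{\epsilon_j}$ is the top of one orbit of $\langle \sigma_\epsilon,\sigma_\delta \rangle$, and $j^{-\epsilon_j}$ is the bottom of another. Otherwise, $j^+$ and $j^-$ lie in the same orbit. The orbits are therefore cycles whose lengths are twice the gaps. So the first condition says that the involutions define an action of $W$, and the second says that this action is transitive.

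Every reflection $\tau$ changes the parity of the height. Suppose that $\hgt(\tau x)>\hgt(x)$ and $\hgt(s\tau x)<\hgt(sx)$. Then $\hgt(\tau x)=\hgt(x)+1$, and $s$ is an ascent of $x$ and a descent of $\tau x$. Since $s$ interchanges only one pair of elements from these two levels, $\tau x=sx$. Hence $X_N$ is quasiparabolic.

Conversely, let $X$ be finite, even, and transitive, with maximal height $N$. By Lemma~\ref{closed}, level $N$ has one element, and every level has at most two. Each $s \in S$ pairs off all elements of $X$ and changes heights by one. Starting from $e$ and moving upwards, we see that the levels $1,\ldots,N-1$ have exactly two elements each, and that $s$ acts as some $\sigma_\epsilon$.
\end{proof}

\begin{Exam} \label{exam}
Let $S=\{r,s,t\}$ with $m(r,s)=5$ and $m(r,t)=m(s,t)=3$. Take $N=5$ and
\[
\epsilon(r)=(+,+,+,+), \quad \epsilon(s)=(-,-,-,-), \quad \epsilon(t)=(+,+,-,-).
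\]
The gaps are $5$ for $\{r,s\}$, $1,1,3$ for $\{r,t\}$, and $3,1,1$ for $\{s,t\}$. The descents of $y=4^-$ are $s$ and $t$, and $sy=ty=3^+$. Thus the $\{s,t\}$-face of $y$ has two elements, whereas $[e,y]$ contains an $\{s,t\}$-face with six. The divisibility criterion does not apply to the descents of $y$, and moved faces do occur in the proof of Theorem~\ref{MT}.
\end{Exam}

\section{Special cases} \label{applications}

Marberg \cite[Section~3]{Marberg} proved that bar operators, when they exist, are unique and involutive and determine canonical bases. Together with Theorem~\ref{MT}, this gives a Kazhdan--Lusztig theory for odd triangle groups which requires no further hypothesis.

\begin{Cor} \label{canonical}
Let $(W,S)$ be odd of rank three, and let $X$ be any quasiparabolic $W$-set which is bounded below. For each $y \in X$, there is a unique bar invariant element of
\[
M_y+\sum_{x<y} v^{-1}\Z[v^{-1}]M_x,
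\]
and these elements form a basis of $\MM$. The same holds for $\NN$.
\end{Cor}

For finite even transitive sets of odd systems, the bar operator is given by \eqref{explicit}, in any rank. The possible height distributions are also very restricted.

\begin{Cor}
Let $(W,S)$ be odd, and let $X$ be a finite transitive quasiparabolic $W$-set of minimal height $0$. Then there is $N \geq 1$ such that
\[
\sum_{x \in X} q^{\hgt(x)}=
\begin{cases} (1+q)(1+q+\cdots+q^{N-1}) & \text{if $X$ is even and $S \neq \emptyset$,} \\ 1+q+\cdots+q^{N-1} & \text{otherwise.} \end{cases}
\]
\end{Cor}

\begin{proof}
The case $S=\emptyset$ is trivial, and the even case is contained in Theorem~\ref{classification}. If $X$ is not even, then $W$ acts transitively on $\tilde{X}$, since $w(x,i)=(wx,i+\ell(w))$ and some generator fixes some $x$. The two elements of $\tilde{X}$ above $x \in X$ have heights $\hgt(x)$ and $\hgt(x)+1$. So the claim follows from the even case, applied to $\tilde{X}$.
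\end{proof}

Finally, Theorem~\ref{MT}(2) shows where a counterexample to Conjecture~\ref{conj} in rank three would have to be sought. By the reduction in Section~\ref{notation}, there would be an even one, and it would contain an element $x$ with $stx=tsx \neq x$ for some $s,t \in S$. Our method does not extend to such sets as it stands. For instance, Lemma~\ref{closed} fails for the regular action of $A_1 \times A_1 \times A_1$, whose longest element forms a closed set and covers three elements.

\end{document}
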